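\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{palatino,fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sets}{\mathcal{S}}
\newcommand{\PG}{\texttt{PolicyGaussian}}
\newcommand{\PP}{\texttt{ParallelPolicy}}
\newcommand{\Basic}{\texttt{Basic}}

\title{Parallelizing Sequential Private Partition Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
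Differentially private partition selection asks for a large subset of the items held by a collection of users, each of whom holds at most $\Delta$ items. The sequential algorithm \PG{} is the standard benchmark for this problem. It has been regarded as impossible to parallelize, and no scalable algorithm was known to match its output. We show that it can be parallelized, and we determine how many rounds are needed.

Our algorithm, \PP{}, performs linear work per round. For every number of rounds, it is private with exactly the noise and threshold of \PG{}. After a number of rounds that does not depend on the size of the data, it outputs a $1-\eta$ fraction of the items of \PG{} in expectation, for every dataset and every ordering of the users. In the other direction, every private algorithm that exchanges $r$ rounds of messages between users and items loses a factor of $\Delta^{\Omega(2^{-r})}$ on some dataset. This covers uniform weighting, DP-SIPS, \texttt{MAD} and \texttt{MAD2R}. If a small constant slack is allowed in the privacy parameters and in the fraction of items output, then $(1+o(1))\log_2\log_2\Delta$ rounds are necessary and sufficient.
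\end{abstract}

\tableofcontents

\section{Introduction}

Before an analyst can publish statistics about search queries, words or database keys, they must decide which of these can be named at all. This is the \emph{private partition selection} problem, also called private set union~\cite{KKMN09,GGK20}. Each user has a set of items from an unknown universe, and an algorithm must release as much of the union as it can under user-level differential privacy (DP).

Inputs to this problem can have hundreds of billions of entries, so they must be processed in parallel. This has come at a price. In the experiments of Chen, Cohen-Addad, Epasto and Zadimoghaddam~\cite{CCEZ25}, the sequential algorithm \PG{}~\cite{GGK20} outputs more items than every parallel algorithm on all seven datasets where it can be run. Swanberg, Desfontaines and Haney~\cite{SDH23} asked whether a scalable algorithm can have the utility of the sequential ones, and closing this gap is the first open problem in~\cite{CCEZ25}. Both papers treat \PG{} as unparallelizable and design substitutes for it. We resolve the question for \PG{} by giving upper and lower bounds.

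\subsection{Sequential and Parallel Weighting}

These algorithms all assign weights to items, add noise, and release the items whose noisy weight reaches a threshold. In the uniform weighting algorithm \Basic{}, a user with $d$ items adds $1/\sqrt d$ to each of them. Much of this weight is wasted on popular items. \PG{} instead fixes a target weight $\tau$ and visits the users one at a time. Each user moves the weights of their items one unit of Euclidean distance toward the target. Items that are already at the target receive nothing, but each step depends on all earlier steps.

The known parallel algorithms recover part of the wasted weight. DP-SIPS~\cite{SDH23} runs \Basic{} several times and deletes the released items between runs, which requires dividing the privacy budget. \texttt{MAD}~\cite{CCEZ25} performs one discounted redistribution of excess weight at no privacy cost, and \texttt{MAD2R} combines the two ideas. The obstacle to going further is that each adaptive step can magnify the influence of one user on the weights.

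\subsection{Our Contributions}

We give a weighting algorithm, \PP{}, that can adapt for any number of rounds at no privacy cost. Each user holds one number, an estimate of the normalizing factor they would use in the sequential algorithm. In a round, the items compute the trajectories implied by these estimates, and the users revise their estimates. The output is the average of the weights over all rounds.

\begin{theorem}[Privacy, informal version of Theorem~\ref{thm:privacy}]
For every number of rounds, \PP{} is $(\eps,\delta)$-DP with the same noise and threshold as \Basic{} and \PG{}.
\end{theorem}

\begin{theorem}[Utility, informal version of Corollaries~\ref{cor:size} and~\ref{cor:exact}]
Fix any dataset and any order of the users. After $O(\eta^{-1}\log^4\frac{\Delta}{\eps\delta\eta})$ rounds, the expected output size of \PP{} is at least $1-\eta$ times that of \PG{}. If there are $m$ distinct items, a variant with the same privacy guarantee computes every sequential weight to within $\gamma$ in $O(\log^2(2\tau\Delta)\log\frac{2\tau\Delta m}{\gamma})$ rounds.
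\end{theorem}

The privacy proof depends on how the estimates are revised. We use one step of Heron's square root iteration. With this rule, a user's update is nonexpansive jointly in the item weights and in twice the square root of the estimate. A new user can then add only one unit of squared distance per round, and averaging cancels the number of rounds.

The earlier parallel algorithms use a fixed number of rounds. We show that this forces a polynomial loss, whether or not the algorithm is based on weights.

\begin{theorem}[Lower bound, informal version of Theorem~\ref{thm:lower}]
Fix $r$ and let $\Delta$ be large. For every $(1,1/\Delta)$-DP algorithm with $r$ rounds of communication between users and items, there is a dataset on which it outputs a $\Delta^{-\Omega(2^{-r})}$ fraction of the items, while \PG{} outputs a constant fraction.
\end{theorem}

A new analysis of DP-SIPS (Theorem~\ref{thm:sips}) shows that the exponent $2^{-r}$ is the right one. Running DP-SIPS before \PP{} then matches the lower bound on the number of rounds, including its leading constant.

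\begin{theorem}[Round complexity, informal version of Theorem~\ref{thm:sharp}]
Let $\eps$ and $\eta$ be small constants and let $\delta$ be inverse polynomial in $\Delta$. To output at most $\eta m$ fewer items than \PG{} on every dataset, with privacy parameters larger by a factor of $1+\eta$, it is necessary and sufficient to use $(1+o(1))\log_2\log_2\Delta$ rounds.
\end{theorem}

\subsection{Related Work}

Partition selection goes back to Korolova et al.~\cite{KKMN09}, and the optimal mechanism is known when each user has one item~\cite{DVGM22}. Gopi et al.~\cite{GGK20} introduced sequential contractive policies, including \PG{}. Kulkarni~\cite{Kul26} revisited these policies and argued that the $\ell_2$ descent rule of \PG{} is essentially the best among them. Carvalho et al.~\cite{CWG22} gave a different sequential algorithm, based on item multiplicities and Laplace noise, which we do not study.

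The works closest to ours are~\cite{SDH23} and~\cite{CCEZ25}. The latter proves that \texttt{MAD} dominates \Basic{} on all items that \Basic{} does not already output with high probability. Neither proves a guarantee relative to a sequential algorithm. Later work studies worst-case utility ratios~\cite{DKKSSS25}, missing mass~\cite{DJR26} and optimal selection under R\'enyi privacy~\cite{HM26}. We know of no earlier lower bound on rounds for this problem.

Our proofs draw on several existing ideas. Picard iteration is a standard way to parallelize a recurrence~\cite{SBESA23}, and greedy matching is known to be parallelizable in random order~\cite{BFS12}. Our sensitivity proof is a storage function argument in the sense of Willems~\cite{Wil72}, and the way we amortize it over rounds resembles the implementation of quantum transducers~\cite{BJY24}. Our lower bound combines indistinguishable neighborhoods, in the style of~\cite{KMW16,KMNT20}, with fingerprinting~\cite{BUV14} in its score function form~\cite{CWZ23}.

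\section{Preliminaries}

A dataset $\sets=\{(u,S_u)\}_u$ assigns a set of at most $\Delta$ items to each user $u$. As usual, larger sets are first subsampled. We write $\U=\bigcup_u S_u$ and $m=|\U|$. An algorithm must always output a subset of $\U$. Users are ordered by their identifiers, or by any fixed hash of them, so adding a user does not change the relative order of the others. Norms are Euclidean, inequalities between vectors are coordinatewise, and $\Phi$ is the standard Gaussian cdf. We assume exact real arithmetic.

\begin{definition}[Differential Privacy]
Two datasets are neighbors if one is obtained by adding a user to the other. An algorithm $\M$ is $(\eps,\delta)$-DP if $\Pr(\M(\sets)\in O)\le e^\eps\Pr(\M(\sets')\in O)+\delta$ for all neighbors $\sets,\sets'$ and all events $O$.
\end{definition}

\begin{definition}[$r$-Round Algorithm]\label{def:rounds}
View the dataset as a bipartite graph of users and items. In one round, every user sends a message to each of their items, and then every item sends a message to each of its users. After $r$ rounds, each item decides whether it is output. Messages and local computation are unrestricted. Every vertex knows its own name and the names of its neighbors, and all vertices share a source of randomness.
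\end{definition}

\Basic{} uses one round, \texttt{MAD} uses two, \texttt{MAD2R} uses four, and DP-SIPS uses one per iteration.

Given $(\eps,\delta)$, let $\sigma$ be the smallest noise level for which the Gaussian mechanism with sensitivity $1$ is $(\eps,\delta/2)$-DP. By~\cite{BW18}, it is determined by $\Phi(\frac1{2\sigma}-\eps\sigma)-e^\eps\Phi(-\frac1{2\sigma}-\eps\sigma)=\delta/2$. Define the threshold
\[
\rho=\max_{t\in[\Delta]}\Big\{\frac1{\sqrt t}+\sigma\,\Phi^{-1}\big((1-\delta/2)^{1/t}\big)\Big\}\ \ge 1.
\]

\begin{proposition}[Weight and Threshold {\cite[Theorem 3.3]{CCEZ25}}, following \cite{GGK20}]\label{prop:wt}
Suppose a weighting algorithm has the following two properties, where absent items have weight zero.
\begin{itemize}
\item Adding a user changes the weight vector by at most $1$ in norm.
\item If the added user has exactly $t\ge1$ items that nobody else has, each of them gets weight at most $1/\sqrt t$.
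\end{itemize}
Then it is $(\eps,\delta)$-DP to add independent $\mathcal N(0,\sigma^2)$ noise to the weight of each item of $\U$ and output the items whose noisy weight is at least $\rho$.
\end{proposition}

\section{Sequential and Parallel Policy Algorithms}

\PG{} has a target $\tau\ge1$. The \emph{gap} of an item is $\tau$ minus its current weight, and all gaps start at $\tau$. Let $g_u\in\mathbb R^{S_u}$ be the vector of gaps that user $u$ finds on their turn. The user adds weight $g_u/R_u$, where $R_u=\max\{1,\|g_u\|\}$. The gaps and the final weights $w^*$ therefore satisfy
\begin{equation}\label{eq:seq}
g_u(i)=\tau\prod_{v<u:\,i\in S_v}\Big(1-\frac1{R_v}\Big),\qquad
w^*(i)=\tau-\tau\prod_{v:\,i\in S_v}\Big(1-\frac1{R_v}\Big).
\end{equation}
Its output $U^*$ is obtained from $w^*$ as in Proposition~\ref{prop:wt}. The usual target is $\tau=\rho+\beta\sigma$ for a constant $\beta\ge0$.

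Algorithm~\ref{alg:pp} replaces $R_u$ by an estimate $P_u$. Users with empty sets are ignored.

\begin{algorithm}[ht]
\caption{\PP$(\sets,\tau,K)$\newline
\textbf{Input:} User sets $\sets$, target $\tau\ge1$, number of rounds $K$\newline
\textbf{Output:} Weights $\bar w:\U\to\mathbb R$}
\label{alg:pp}
\begin{algorithmic}[1]
\STATE $P_u^1\gets\tau\sqrt{|S_u|}$ for every user $u$
\FOR{$k=1,\dots,K$}
\FORALL{items $i$ in parallel}
\STATE $x_u^k(i)\gets\tau\prod_{v<u:\,i\in S_v}(1-1/P_v^k)$ for every $u$ with $i\in S_u$
\STATE $w^k(i)\gets\tau-\tau\prod_{v:\,i\in S_v}(1-1/P_v^k)$
\ENDFOR
\FORALL{users $u$ in parallel}
\STATE $Q_u^k\gets\max\{1,\|x_u^k\|\}$
\STATE $P_u^{k+1}\gets\frac12\big(P_u^k+(Q_u^k)^2/P_u^k\big)$
\ENDFOR
\ENDFOR
\STATE \textbf{return} $\bar w=\frac1K\sum_{k=1}^K w^k$
\end{algorithmic}
\end{algorithm}

This is a $K$-round algorithm. Once the entries are sorted, a round consists of one prefix product per item and one sum per user, so it takes linear work. In the Massively Parallel Computing (MPC) model, these operations take $O(1)$ rounds and linear total memory, even if the memory of a machine is an arbitrarily small fixed power of the input size~\cite{GSZ11}.

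In the analysis, we view round $k$ as a sweep over the users in order, in which user $u$ multiplies the gaps on $S_u$ by $1-1/P_u^k$. We will use the fact that
\begin{equation}\label{eq:drop}
\|x\|^2-\|(1-1/P)x\|^2\ \ge\ \|x\|^2/P\qquad\text{for all }P\ge1.
\end{equation}

\begin{lemma}[Monotonicity]\label{lem:mono}
For all $u$ and $k$,
\[
R_u\le Q_u^k\le P_u^{k+1}\le P_u^k,\qquad g_u\le x_u^{k+1}\le x_u^k,\qquad 0\le w^k\le w^{k+1}\le w^*.
\]
\end{lemma}
\begin{proof}
Gaps are at most $\tau$, so $R_u\le P_u^1$ and $Q_u^1\le P_u^1$. Suppose that $R_u\le P_u^k$ and $Q_u^k\le P_u^k$ for all $u$. Comparing with~\eqref{eq:seq} gives $g_u\le x_u^k$ and $w^k\le w^*$, and hence $R_u\le Q_u^k$. The AM--GM inequality and $Q_u^k\le P_u^k$ give $Q_u^k\le P_u^{k+1}\le P_u^k$. It follows that $x_u^{k+1}\le x_u^k$ and $w^{k+1}\ge w^k$. Thus $Q_u^{k+1}\le Q_u^k\le P_u^{k+1}$, which completes the induction.
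\end{proof}

\section{Privacy Analysis}

\begin{theorem}[Privacy of \PP]\label{thm:privacy}
For every $\tau\ge1$ and $K\ge1$, the weights $\bar w$ have both properties in Proposition~\ref{prop:wt}. Hence \PP{} with noise $\sigma$ and threshold $\rho$ is $(\eps,\delta)$-DP.
\end{theorem}

We describe a user's update in the coordinate $z=2\sqrt P$. For $x\in\mathbb R^d$ and $z\ge2$, set $P=z^2/4$ and $Q=\max\{1,\|x\|\}$, and define
\[
T(x,z)=\bigg(\Big(1-\frac1{\max\{P,Q\}}\Big)x,\ \sqrt{2P+\frac{2\min\{P,Q\}^2}{P}}\bigg).
\]
The algorithm always has $Q\le P$, by Lemma~\ref{lem:mono}. In that case $T$ returns the gaps after the user's step together with $2\sqrt{P^+}$, where $P^+=\frac12(P+Q^2/P)$ is the next estimate. We define $T$ for $Q>P$ only to make its domain convex.

\begin{lemma}\label{lem:lip}
The map $T$ is $1$-Lipschitz on $\mathbb R^d\times[2,\infty)$.
\end{lemma}
\begin{proof}
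The map is locally Lipschitz on a convex domain, so it suffices to bound its Jacobian almost everywhere. We may therefore assume that $P>1$ and $\|x\|\notin\{1,P\}$.

If $Q>P$, then $T(x,z)=(x-x/\|x\|,z)$ locally. The Jacobian is symmetric with eigenvalues in $\{1,\,1-1/\|x\|\}$, so its norm is at most $1$.

If $Q<P$, let $s=Q/P<1$ and take a tangent vector $(\dot x,\dot z)$. We have $\dot z^2=\dot P^2/P$ and $|\dot Q|\le\|\dot x\|$. The derivative of the first component of $T$ is the convex combination $(1-\frac1P)\dot x+\frac1P\cdot\frac{\dot Px}{P}$. Since $\|x\|/P\le s$, its squared norm is at most
\begin{equation}\label{eq:first}
\Big(1-\frac1P\Big)\|\dot x\|^2+\frac{s^2\dot P^2}{P}.
\end{equation}
For the second component, $\dot P^+=\frac{1-s^2}2\dot P+s\dot Q$. By Cauchy--Schwarz,
\[
(\dot P^+)^2\le\Big(\frac{1-s^2}4+s^2\Big)\big((1-s^2)\dot P^2+\dot Q^2\big).
\]
The first factor is at most $(1+s^2)/2=P^+/P$. So the squared derivative of $2\sqrt{P^+}$ is
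\begin{equation}\label{eq:second}
\frac{(\dot P^+)^2}{P^+}\le\frac{(1-s^2)\dot P^2+\|\dot x\|^2}{P}.
\end{equation}
The bounds \eqref{eq:first} and \eqref{eq:second} sum to $\|\dot x\|^2+\dot z^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
Let $\sets'$ be obtained from $\sets$ by adding a user $v$, and mark quantities computed on $\sets'$ with a prime. Items absent from $\sets$ keep gap $\tau$ in the run on $\sets$. Define
\[
Z_k=\sum_{u\ne v}\Big(2\sqrt{P_u^k}-2\sqrt{P_u'^k}\Big)^2,
\]
and note that $Z_1=0$. The quantities of a user depend only on earlier users, so the users before $v$ behave identically in the two runs in every round.

Consider the two sweeps of round $k$. The gap vectors agree when $v$ is reached. The step of $v$ separates them by $\|x_v'^k\|/P_v'^k\le1$. At each later user $u$, Lemma~\ref{lem:lip} shows that the squared distance between the gap vectors grows by at most the $u$th term of $Z_k$ minus the $u$th term of $Z_{k+1}$. Therefore
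\[
\|w^k-w'^k\|^2\le1+Z_k-Z_{k+1}.
\]
Summing over $k$ and using convexity,
\[
\|\bar w-\bar w'\|^2\le\frac1K\sum_{k=1}^K\|w^k-w'^k\|^2\le1.
\]

For the second property, suppose that $t$ items belong only to $v$. Each of them has gap $\tau$ when $v$ is reached, so $P_v'^k\ge\|x_v'^k\|\ge\tau\sqrt t$. Its weight in every round is $\tau/P_v'^k\le1/\sqrt t$.
\end{proof}

\section{Utility Analysis}

Throughout this section, $\Lambda=\tau\sqrt\Delta$ and $L=1+\ln\Lambda$.

\subsection{Convergence to the Sequential Weights}

\begin{theorem}[Convergence]\label{thm:conv}
For every dataset and every order of the users,
\begin{align}
\sum_{k\ge1}\|w^*-w^k\|^2&\le2\tau\sum_u\sqrt{|S_u|},\label{eq:conv-sum}\\
\|w^*-w^k\|^2&\le2\Lambda^2\tau^2m\,\exp\Big(-\frac{k-1}{9L^2}\Big)\qquad\text{for all }k\ge1.\label{eq:conv-exp}
\end{align}
\end{theorem}

We track the potential
\[
\Psi_k=\sum_u\alpha_u\frac{(P_u^k-R_u)^2}{P_u^k},\qquad\text{where }\alpha_u=\min\{1,\|x_u^1\|^2\}.
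\]
The factor $\alpha_u$ discounts users whose items are nearly full in the first round. It keeps the number of users out of~\eqref{eq:conv-exp}.

Fix a round $k$. We drop the superscript $k$ and write $P_u^+=P_u^{k+1}$. Let $e_u=x_u-g_u\ge0$ be the error in the gaps seen by $u$, and let $d_u=x_u/P_u-g_u/R_u$ be the error in the weight added by $u$. Define
\[
D=\sum_uP_u\|d_u\|^2,\qquad G=\sum_u\alpha_u\frac{(P_u-R_u)(P_u-P_u^+)}{P_u}.
\]
The first lemma shows that errors in the added weights make the potential drop. The second shows that if these errors are small, then $Q_u$ is close to $R_u$.

\begin{lemma}\label{lem:energy}
We have $\|w^*-w^k\|^2+D\le2G$ and $G\le\Psi_k-\Psi_{k+1}$.
\end{lemma}
\begin{proof}
Fix a user and drop the subscript. Let $y=g/R$ and $y'=x/P$, so that $d=y'-y$ and $e=Py'-Ry$. Expanding the inner product gives
\[
2\langle e,d\rangle=(P+R)\|d\|^2-(P-R)\big(\|y\|^2-\|y'\|^2\big).
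\]
We claim that $\|y\|^2-\|y'\|^2\le\alpha(1-Q^2/P^2)$. If $\|x\|\ge1$, then $\alpha=1$, $\|y\|\le1$ and $\|y'\|=Q/P$, so the claim holds. If $\|x\|<1$, then $Q=R=1$ and $\|y\|\le\|x\|$. The left side is then at most $\|x\|^2(1-1/P^2)$, and $\|x\|^2\le\alpha$.

Since $1-Q^2/P^2=2(P-P^+)/P$ and $R\ge1$, we obtain
\[
\|e-d\|^2-\|e\|^2\le-P\|d\|^2+2\alpha\frac{(P-R)(P-P^+)}P.
\]
The left side is the change, at this user, in the squared distance between the gaps of the sweep and the gaps of \PG{}. This squared distance starts at $0$ and ends at $\|w^*-w^k\|^2$. Summing over users proves the first inequality.

The second follows from $P^+\ge R$, because
\[
\frac{(P-R)^2}P-\frac{(P^+-R)^2}{P^+}=(P-P^+)\Big(1-\frac{R^2}{PP^+}\Big)\ge\frac{(P-P^+)(P-R)}P.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hardy}
We have $\sum_u(Q_u-R_u)^2/P_u\le(L^2+L+\frac12)D$.
\end{lemma}
\begin{proof}
For $i\in S_u$, let $X_{ui}=\sum_{v<u:\,i\in S_v}1/P_v$, so that $x_u(i)\le\tau e^{-X_{ui}}$. Let $\omega(X)=\min\{1,\Lambda^2e^{-2X}\}$. Then
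\[
\sum_{i\in S_u}\frac{x_u(i)^2}{Q_u^2\,\omega(X_{ui})}\le\frac{\|x_u\|^2}{Q_u^2}+\frac{|S_u|\tau^2}{\Lambda^2}\le2.
\]
We also have $Q_u-R_u\le\langle x_u,e_u\rangle/Q_u$. Indeed, the left side is zero if $Q_u=1$, and otherwise the right side is at least $\|x_u\|-\|g_u\|$. Cauchy--Schwarz now gives
\[
(Q_u-R_u)^2\le2\sum_{i\in S_u}\omega(X_{ui})\,e_u(i)^2.
\]
Let $D_i=\sum_{v:\,i\in S_v}P_vd_v(i)^2$, so that $D=\sum_iD_i$. Since $e_u(i)=-\sum_{v<u:\,i\in S_v}d_v(i)$, a second use of Cauchy--Schwarz gives $e_u(i)^2\le X_{ui}D_i$. Hence
\[
\sum_u\frac{(Q_u-R_u)^2}{P_u}\le2\sum_iD_i\sum_{u:\,i\in S_u}\frac{X_{ui}\,\omega(X_{ui})}{P_u}.
\]
For a fixed item $i$, the intervals $[X_{ui},X_{ui}+1/P_u)$ are disjoint and have length at most $1$. As $\omega$ is nonincreasing, the inner sum is at most
\[
\int_0^\infty z\,\omega(z-1)\,dz=\int_0^\infty z\min\{1,e^{-2(z-L)}\}\,dz=\frac{L^2}2+\frac L2+\frac14.\qedhere
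\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Lemma~\ref{lem:energy} gives $\|w^*-w^k\|^2\le2(\Psi_k-\Psi_{k+1})$. Since $\Psi_1\le\sum_u\alpha_uP_u^1\le\tau\sum_u\sqrt{|S_u|}$, summing over $k$ proves~\eqref{eq:conv-sum}.

For each user, $P-P^+=(P-Q)(P+Q)/(2P)\ge(P-Q)/2$. Therefore
\begin{align*}
(P-R)^2&=(P-R)(P-Q)+(P-R)(Q-R)\\
&\le2(P-R)(P-P^+)+\tfrac12(P-R)^2+\tfrac12(Q-R)^2.
\end{align*}
Rearrange, multiply by $\alpha_u/P_u$, and sum over users. The two lemmas then give
\[
\Psi_k\le4G+(L^2+L+\tfrac12)D\le(2L^2+2L+5)G\le9L^2(\Psi_k-\Psi_{k+1}).
\]
Thus $\Psi_k\le\Psi_1\exp(-(k-1)/(9L^2))$. Finally, applying~\eqref{eq:drop} along the first sweep gives $\sum_u\|x_u^1\|^2/P_u^1\le\tau^2m$. As $P_u^1\le\Lambda$,
\[
\Psi_1\le\sum_u\|x_u^1\|^2P_u^1\le\Lambda^2\tau^2m.
\]
Together with $\|w^*-w^k\|^2\le2\Psi_k$, this proves~\eqref{eq:conv-exp}.
\end{proof}

\subsection{Comparison of Outputs}

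Since $\bar w\le w^*$, the output $U$ of \PP{} is a subset of $U^*$ when the two algorithms use the same noise. The next bound is multiplicative, so it is meaningful even when $U^*$ is a tiny part of $\U$.

\begin{corollary}[Output Size]\label{cor:size}
Let $\tau\ge\rho$, $b=1+\tau/\sigma$ and $\eta\in(0,1)$. There is
\[
K_0=O\big(\eta^{-1}b^2L^2(L+b^2+\log(1/\eta))\big)
\]
such that $\E|U|\ge(1-\eta)\E|U^*|$ for all $K\ge K_0$, all datasets and all orders. If $\eps\le1$, $\delta\le1/2$ and $\tau=\rho+O(\sigma)$, then $K_0=O(\eta^{-1}\log^4\frac{\Delta}{\eps\delta\eta})$.
\end{corollary}
\begin{proof}
An item of weight $x\ge0$ is output with probability $p(x)=\Phi((x-\rho)/\sigma)$. The Mills ratio bound $\Phi'(z)/\Phi(z)\le1+\max\{0,-z\}$ gives $(\ln p)'(x)\le b/\sigma$ and $p(x)\ge\Phi'(b-1)/b\ge e^{-b^2}$. In particular, $\E|U^*|\ge e^{-b^2}m$.

By~\eqref{eq:conv-exp}, some $k=O(L^2(L+b^2+\log(1/\eta)))$ guarantees $\|w^*-w^k\|\le\eta\sigma e^{-b^2}\sqrt m$ on all datasets. Since $p'\le1/(2\sigma)$,
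\[
\sum_i\big(p(w^*(i))-p(w^k(i))\big)\le\frac{\sqrt m\,\|w^*-w^k\|}{2\sigma}\le\frac\eta2\,\E|U^*|.
\]
Let $K\ge2b^2k/\eta$. By Lemma~\ref{lem:mono}, $\bar w(i)\ge(1-k/K)w^k(i)\ge w^k(i)-\tau k/K$. Hence
\[
p(\bar w(i))\ge e^{-b^2k/K}p(w^k(i))\ge(1-\eta/2)\,p(w^k(i)).
\]
Summing over $i$ proves the first claim. Under the conditions of the second claim, $\Omega(1)\le\sigma\le O(\sqrt{\log(1/\delta)}/\eps)$ and $\rho=O(\sigma\sqrt{\log(\Delta/\delta)})$. So $b^2$ and $L$ are both $O(\log\frac\Delta{\eps\delta})$.
\end{proof}

If the number of rounds may grow with $\log m$, averaging is not needed and every individual weight is recovered.

\begin{corollary}[Simulation]\label{cor:exact}
For every $\gamma\in(0,1)$, there is a weighting algorithm with $O(L^2\log(2\Lambda m/\gamma))$ rounds that has both properties in Proposition~\ref{prop:wt} and gives every item $i$ a weight in $[w^*(i)-\gamma,\,w^*(i)]$.
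\end{corollary}
\begin{proof}
Let $\gamma'=\gamma/(3\tau)$. Given $m$, use~\eqref{eq:conv-exp} to choose $k$ with $\|w^*-w^k\|\le\gamma'$, and return $w^k/(1+2\gamma')$. Each weight is off by at most $\gamma'+2\gamma'\tau\le\gamma$. Letting $K\to\infty$ in Theorem~\ref{thm:privacy} shows that adding a user changes $w^*$ by at most $1$. So it changes $w^k$ by at most $1+2\gamma'$, even if $k$ changes too. The second property was proved for every $w^k$ in Theorem~\ref{thm:privacy}.
\end{proof}

\section{Lower Bound for Few Rounds}

\begin{theorem}\label{thm:lower}
There is an absolute constant $B_0$ with the following property. Let $r\ge1$, suppose that $B=\Delta^{2^{-r}/13}\ge B_0$, and let $\M$ be a $(1,1/\Delta)$-DP $r$-round algorithm. Then there is a dataset $\sets$ with $m\ge1$ items and sets of size at most $\Delta$ such that:
\begin{itemize}
\item $\E|\M(\sets)|\le m/B$.
\item For every $\tau\in[1,B]$ and every order of the users, at least $m/3$ items have $w^*(i)\ge\tau-1$.
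\end{itemize}
\end{theorem}

Almost all items in our dataset have one of two types, $I$ and $J$. The users who hold $J$-items hold so many of them that no private algorithm can output more than a small fraction. The users who can supply weight to $I$-items also have large sets, but these sets are mostly drawn from a small pool of heavy items. \PG{} quickly fills the heavy items and then turns to $I$. We arrange the heavy items in $r$ layers so that $r$ rounds cannot tell $I$ from $J$.

\subsection{The Random Dataset}

The item types are $H_1,\dots,H_r$, which we call \emph{heavy}, together with $I=H_{r+1}$ and $J$. The user types are $C_1,\dots,C_r$ and $A$. Each type has a mass. The types $I$, $J$ and $A$ have mass $1$, and we write $\nu_{r+1}=1$. For $t\in[r]$, the type $H_t$ has mass $\nu_t=B^{-(r+3-t)}$, and the type $C_t$ has a mass $\mu_t$ chosen below. For $t\in[r+1]$ and $s\in[r]$, define connection rates
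\[
\kappa(H_t,C_s)=\begin{cases}c_s&s\le t-2,\\0&s\in\{t-1,t\},\\h_t&s\ge t+1,\end{cases}
\qquad\kappa(H_t,A)=h_t,\quad\kappa(J,C_s)=c_s,\quad\kappa(J,A)=0.
\]
The \emph{total rate} of a type is the sum of its rates to the types on the other side, weighted by their masses.

Set $h_{r+1}=B^4$. For $t=r,r-1,\dots,1$, set $\mu_t=\nu_t/h_{t+1}$, and define $c_t$ and then $h_t$ by
\begin{equation}\label{eq:rates}
\sum_{s=t}^rc_s\mu_s=h_{t+1}\Big(1+\sum_{s=t+2}^r\mu_s\Big),\qquad
\sum_{s=t}^{r+1}h_s\nu_s=c_t\Big(1+\sum_{s=t+2}^{r+1}\nu_s\Big).
\end{equation}
The first equation says that $H_{t+1}$ and $J$ have the same total rate. The second says the same of $C_t$ and $A$.

\begin{lemma}\label{lem:params}
All $c_t$, $h_t$ and $\mu_t$ are positive, and $\mu_t^2c_t\le2\nu_t$. The total rates of $J$ and of all user types are at most $\Delta/B^9$.
\end{lemma}
\begin{proof}
We show by induction that each term of the sequence $h_{r+1},c_r,h_r,\dots,c_1,h_1$ is at least six times the one before. Suppose this holds through $h_{t+1}$. The two parenthesized factors in~\eqref{eq:rates} then lie in $[1,2]$ and $[1,3]$, respectively. For $t<r$, subtracting the equations for $t+1$ gives
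\[
h_{t+1}-2h_{t+2}\le c_t\mu_t\le2h_{t+1}\qquad\text{and then}\qquad c_t-3c_{t+1}\le h_t\nu_t\le3c_t.
\]
For $t=r$, we have $c_r\mu_r=h_{r+1}$ and $h_r\nu_r=c_r-h_{r+1}$. In both cases we get first $c_t\ge h_{t+1}/(2\mu_t)\ge6h_{t+1}$ and then $h_t\ge c_t/(2\nu_t)\ge6c_t$. This completes the induction.

The upper bounds give $\mu_t^2c_t\le2\mu_th_{t+1}=2\nu_t$. With $j=r+1-t$, they also give $h_t\le6h_{t+1}^2/\nu_t^2\le B^{2j+5}h_{t+1}^2$. By induction on $j\ge0$, we get $\log_Bh_t\le13\cdot2^j-2j-9$. Thus $h_1\le\Delta/B^9$. By~\eqref{eq:rates} with $t=1$, the total rate of $J$ is at most $2h_2\le h_1$, and that of each user type is at most $3c_1\le h_1$.
\end{proof}

Let $N$ tend to infinity with $r$ and $B$ fixed. For each type of mass $\mu$, create $\lfloor\mu N\rfloor$ vertices. Give each item $i$ an independent \emph{intensity} $\theta_i$, uniform in $[0,1]$. Independently join each item $i$ of type $Y$ to each user of type $X$ with probability $\theta_i^2\kappa(Y,X)/N$. Name the users and the items by independent uniformly random permutations. The dataset $\sets$ gives each user their set of neighbors, except that a user with more than $\Delta$ neighbors gets the empty set.

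By the usual breadth-first exploration of a sparse random graph (see~\cite{BJR07}), the ball of any fixed radius around a given item converges in total variation to the ball around the root of the following random tree. The root has a uniform intensity. An item of type $Y$ and intensity $\theta$ has $\mathrm{Poisson}(\theta^2\kappa(Y,X)\operatorname{mass}(X))$ children of each user type $X$. A user of type $X$ has $\mathrm{Poisson}(\kappa(Y,X)\operatorname{mass}(Y)/3)$ children of each item type $Y$, whose intensities have density $3\theta^2$. All these choices are independent.

\subsection{Output of an $r$-Round Algorithm}

We also write $I$ and $J$ for the sets of items of these types. Let $U=\M(\sets)$.

\begin{lemma}[Indistinguishability]\label{lem:views}
We have $\E|U\cap I|\le\E|U\cap J|+o(N)$.
\end{lemma}
\begin{proof}
Say that two types \emph{agree to depth $d$} if their trees of descendants, cut at depth $d$ and stripped of types and intensities, have the same law. For item types, we require this for each value of the root intensity. Let $\mathcal H_t=\{H_t,\dots,H_{r+1},J\}$ and $\mathcal C_t=\{C_t,\dots,C_r,A\}$. We show by induction that the types in $\mathcal H_t$ agree to depth $2t-2$. This is trivial for $t=1$. Suppose it holds for some $t\le r$.

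All types in $\mathcal C_t$ have the same total rate, and all have rate $h_s$ to $H_s$ for each $s<t$. So they also have the same combined rate into $\mathcal H_t$. Sums of independent Poisson variables are Poisson, so the types in $\mathcal C_t$ agree to depth $2t-1$. Similarly, all types in $\mathcal H_{t+1}$ have the same total rate, and all have rate $c_s$ to $C_s$ for each $s<t$. So they have the same combined rate into $\mathcal C_t$ and agree to depth $2t$.

Thus $I$ and $J$ agree to depth $2r$. The decision of an item is a function of the algorithm's randomness and of the named ball of radius $2r$ around the item in the random graph. This ball also determines which of its users were given empty sets. Conditioned on the unnamed ball, the names are uniformly random distinct names, regardless of the type of the root. Hence the output probabilities of an $I$-item and a $J$-item differ by $o(1)$.
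\end{proof}

\begin{lemma}[Fingerprinting]\label{lem:finger}
We have $\E|U\cap J|=O(NB^{-3/2})$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Condition on the names. For $i\in J$ and a user $u$ of type $C_t$, let $\xi_{ui}$ indicate the edge between them. Its probability is $\pi_{ui}=\theta_i^2c_t/N$, which is at most $1/2$ for large $N$. The derivative of its log-likelihood with respect to $\theta_i$ is
\[
s_{ui}=\frac2{\theta_i}\cdot\frac{\xi_{ui}-\pi_{ui}}{1-\pi_{ui}}.
\]
Given the intensities, these variables are independent and have mean zero, with $\E s_{ui}^2\le8c_t/N$ and $\E|s_{ui}|\le4c_t/N$.

The function $q_i(\theta)=\Pr(i\in U\mid\theta_i=\theta)$ is a polynomial, and $q_i(0)=0$ because $U\subseteq\U$. Its derivative is $\E[\mathbf 1_{i\in U}\sum_us_{ui}\mid\theta_i=\theta]$. Integration by parts gives $\int_0^1q_i(\theta)\,d\theta=\int_0^1(1-\theta)q_i'(\theta)\,d\theta$. Therefore
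\[
\E|U\cap J|=\sum_u\E f_u(U),\qquad\text{where }f_u(O)=\sum_{i\in O\cap J}(1-\theta_i)s_{ui}
\]
and $u$ ranges over the users of types $C_1,\dots,C_r$.

Let $U_{-u}$ be the output of $\M$ when $u$ is removed. Given the graph and the intensities, $\max\{f_u,0\}$ is a fixed function with values in $[0,\sum_i|s_{ui}|]$. Differential privacy implies
\[
\E f_u(U)\le e\,\E|f_u(U_{-u})|+\frac1\Delta\,\E\sum_{i\in J}|s_{ui}|.
\]
Given the intensities, $U_{-u}$ is independent of the edges of $u$. So $\E f_u(U_{-u})^2\le8c_t$ for $u$ of type $C_t$. Summing over users and applying Lemma~\ref{lem:params},
\[
\frac{\E|U\cap J|}N\le\sum_{t=1}^r\mu_t\Big(e\sqrt{8c_t}+\frac{4c_t}\Delta\Big)\le4e\sum_{t=1}^r\sqrt{\nu_t}+\frac4{B^9}=O(B^{-3/2}).\qedhere
\]
\end{proof}

\subsection{Output of the Sequential Algorithm}

\begin{lemma}\label{lem:seq}
Let $B_0$ and $N$ be large enough. With probability at least $0.9$, the following holds for all $\tau\in[1,B]$ and all orders: at least $0.8N$ items have $w^*(i)\ge\tau-1$.
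\end{lemma}
\begin{proof}
Call a user \emph{regular} if they have type $A$, at most $\Delta$ neighbors, and at most $B^4$ neighbors in $I$. Call an $I$-item \emph{good} if it has at least $B^{3.5}/2$ regular users.

Consider the random tree rooted at an $I$-item. With probability $1-B^{-1/4}$, the root has $\theta^2\ge B^{-1/2}$, and its number of type $A$ children is then Poisson with mean at least $B^{3.5}$. Each such child has a Poisson number of children with mean at most $\Delta/B^9$, of which $\mathrm{Poisson}(B^4/3)$ are in $I$. So each is independently regular with probability tending to $1$ as $B\to\infty$, uniformly in $r$. Hence an $I$-item is good with probability at least $0.99$. By Markov's inequality, at least $0.9N$ items are good with probability at least $0.9$. Assume this event, and fix $\tau$ and the order.

A regular user $u$ holds only heavy items and $I$-items. The part of $g_u$ on $I$ has norm at most $\tau B^2$. Let $a_u$ be the norm of the heavy part, and call $u$ \emph{blocked} if $a_u>\tau B^2$. A blocked user has $R_u\le\sqrt2a_u$. By~\eqref{eq:drop}, their step lowers the sum of squared gaps of the heavy items by at least $\tau B^2/\sqrt2$. There are at most $2N/B^3$ heavy items, so this sum starts at no more than $2\tau^2N/B^3$. It follows that at most $3N/B^4$ users are blocked.

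The blocked users have at most $3N$ edges to $I$. So at most $12N/B^{3.5}\le0.1N$ items of $I$ have more than $B^{3.5}/4$ blocked users. Every other good item has at least $B^{3.5}/4$ regular users who are not blocked. Each of these has $R_u\le\sqrt2\tau B^2\le2B^3$. By~\eqref{eq:seq}, the final gap of the item is at most $B\exp(-\sqrt B/8)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are at most $2N/B^3$ heavy items, so Lemmas~\ref{lem:views} and~\ref{lem:finger} give $\E|U|=O(NB^{-3/2})$ for large $N$. For large $B_0$, Markov's inequality shows that $\E[|U|\mid\sets]\le0.8N/B$ with probability at least $1/2$. Fix a dataset for which both this bound and the conclusion of Lemma~\ref{lem:seq} hold. It has $0.8N\le m\le2.1N$, and both claims follow.
\end{proof}

\section{Matching the Lower Bound}

\subsection{Utility of DP-SIPS}

Consider DP-SIPS with $r$ iterations and an equal split of the budget. Each iteration runs \Basic{} with noise $\sigma_0$ and threshold $\rho_0\ge0$, and then deletes the released items from all sets. Let $\lambda=\rho_0+\sigma_0$. By~\cite[Theorem 14 and Corollary 9]{SDH23}, for $\eps\le1$ and $\delta\le1/2$ the whole procedure is $(\eps,\delta)$-DP with
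\begin{equation}\label{eq:lambda}
\lambda=O\big(\sqrt r\,\log(r\Delta/\delta)/\eps\big).
\end{equation}

\begin{theorem}\label{thm:sips}
For any dataset, order and target $\tau$, let $V=\{i:w^*(i)\ge\tau/2\}$. The expected number of items of $V$ that DP-SIPS does not output is at most $5\lambda\Delta^{2^{-r}}|V|/\tau$.
\end{theorem}

So at privacy level $(1,1/\Delta)$, $r$ rounds recover most of $V$ once $\tau$ exceeds $\Delta^{2^{-r}}$ by a factor of order $\sqrt r\log(r\Delta)$. By Theorem~\ref{thm:lower}, no $r$-round algorithm can do so when $2\le\tau\le\Delta^{2^{-r}/13}$ and the latter quantity is large.

\begin{lemma}\label{lem:sips}
Fix any $V\subseteq\U$ and let $\ell_u=|S_u\setminus V|$. Let $V_t$ be the set of items of $V$ that are unreleased after $t$ iterations, and let $v_{u,t}=|S_u\cap V_t|$. With the convention $0/0=0$, define
\[
F_t=\sum_u\frac{v_{u,t}}{\sqrt{v_{u,t}+\ell_u}}.
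\]
Then $\E F_r\le\lambda\Delta^{2^{-r}}|V|$.
\end{lemma}
\begin{proof}
Let $Y_t=\sum_uv_{u,t+1}/\sqrt{v_{u,t}+\ell_u}$. In iteration $t+1$, user $u$ has at most $v_{u,t}+\ell_u$ items. So $Y_t$ is at most the total weight, in that iteration, of the items of $V$ that survive it. If an item has weight $W$ and noise $Z$, then
\[
W\Pr(W+Z<\rho_0)\le\E\max\{\rho_0-Z,0\}\le\lambda.
\]
Hence $\E Y_t\le\lambda|V|$. In particular, $\E F_1\le\sqrt\Delta\,\E Y_0\le\lambda\Delta^{1/2}|V|$.

The function $v\mapsto v/(v+\ell_u)$ is nondecreasing and $v_{u,t+1}\le v_{u,t}$. Therefore
\[
\frac{v_{u,t+1}^2}{v_{u,t+1}+\ell_u}\le\frac{v_{u,t+1}}{\sqrt{v_{u,t}+\ell_u}}\cdot\frac{v_{u,t}}{\sqrt{v_{u,t}+\ell_u}}.
\]
Taking square roots and applying Cauchy--Schwarz gives $\E F_{t+1}\le\sqrt{\E Y_t\cdot\E F_t}$. The lemma follows by induction on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sips}]
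Let $a$ be the total weight that user $u$ gives to $V_r$ in \PG{}, and write $v=v_{u,r}$. The user's contribution has norm at most $1$, so $a\le\sqrt v$. Items outside $V$ always have gap at least $\tau/2$, so $R_u\ge\tau\sqrt{\ell_u}/2$. Since $a\le v\tau/R_u$, this gives $a\sqrt{\ell_u}\le2v$. Combining the two bounds, $a^2(v+\ell_u)\le5v^2$. Summing over users gives $\frac\tau2|V_r|\le\sqrt5F_r$, and Lemma~\ref{lem:sips} completes the proof.
\end{proof}

\subsection{The Optimal Number of Rounds}

\begin{theorem}\label{thm:sharp}
Fix $\eps\in(0,\frac12]$, $\eta\in(0,\frac1{10}]$, $\beta\ge0$ and $c>1$, and let $\delta=\Delta^{-c}$. Let $U^*$ be the output of \PG{} with privacy parameters $(\eps,\delta)$ and target $\tau=\rho+\beta\sigma$. Let $r^*(\Delta)$ be the least number of rounds of a $((1+\eta)\eps,(1+\eta)\delta)$-DP algorithm whose output $U$ satisfies
\[
\E|U|\ge\E|U^*|-\eta m
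\]
on every dataset. Then $r^*(\Delta)=(1+o(1))\log_2\log_2\Delta$ as $\Delta\to\infty$.
\end{theorem}
\begin{proof}
Gaussian tail estimates give $\sigma=(1+o(1))\sqrt{2\ln(1/\delta)}/\eps$ and $\rho=(1+o(1))\sigma\sqrt{2\ln(\Delta/\delta)}$. So $\sigma=\Theta(\sqrt{\log\Delta})$, while $\rho$ and $\tau$ are $\Theta(\log\Delta)$.

\paragraph{Lower bound.}
Suppose that $r\le\log_2\log_2\Delta-\log_2\log_2\log_2\Delta-5$. Then $B=\Delta^{2^{-r}/13}\ge(\log_2\Delta)^2$, which exceeds both $\tau$ and $B_0$ for large $\Delta$. The algorithm is also $(1,1/\Delta)$-DP for large $\Delta$. On the dataset of Theorem~\ref{thm:lower}, it has $\E|U|=o(m)$. On the same dataset, $\E|U^*|\ge\Phi(-1/\sigma)\,m/3=(1/6-o(1))m$. The difference exceeds $\eta m$.

\paragraph{Upper bound.}
Let $r=\lceil\log_2\log_2\Delta\rceil$ and $K=\lceil r^{2/3}\rceil$. First run $r$ iterations of DP-SIPS with total budget $(\eta\eps/2,\eta\delta)$. Let $S_u'$ be the sets that remain. Then run \PP{} on these sets for $K$ rounds, with target $\tau$ and budget $((1+\eta/2)\eps,\delta)$. Output all items released in either stage. This takes $r+K$ rounds, and it has the required privacy by Theorem~\ref{thm:privacy} and composition.

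Let $w'$ be the weights of \PG{} on the sets $S_u'$. Deleting items does not increase any remaining gap or any $R_u$, by induction over the users in~\eqref{eq:seq}. So $w'\ge w^*$ on the remaining items.

Lemma~\ref{lem:sips} with $V=\U$ gives $\E\sum_u\sqrt{|S_u'|}\le2\lambda m$, and $\lambda=O(\sqrt r\,\rho)$ by~\eqref{eq:lambda}. By~\eqref{eq:conv-sum} and convexity,
\[
\E\|w'-\bar w\|^2\le\frac{4\tau\lambda m}K=o(\rho^2m).
\]
Hence, in expectation, only $o(m)$ remaining items have $\bar w(i)<w^*(i)-\eta\rho/10$.

Apart from these exceptions, an item with $w^*(i)\ge(1-\eta/10)\rho$ is either released in the first stage or has $\bar w(i)\ge(1-\eta/5)\rho$. The second stage has threshold $(1+o(1))\rho/(1+\eta/2)\le(1-\eta/3)\rho$ and noise level $o(\rho)$. So such an item is output with probability $1-o(1)$. An item with $w^*(i)<(1-\eta/10)\rho$ belongs to $U^*$ with probability $o(1)$. We conclude that $\E|U|\ge\E|U^*|-o(m)$, uniformly over datasets.
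\end{proof}

\section{Conclusion}

The utility of \PG{} does not require sequential processing. \PP{} attains it, up to a factor of $1-\eta$, in polylogarithmically many rounds with no change to the noise or threshold. With a small slack in privacy and an additive error, about $\log_2\log_2\Delta$ rounds are needed and enough.

Several questions remain. With no slack in privacy and a multiplicative guarantee, the number of rounds lies between our doubly logarithmic lower bound and the bound of Corollary~\ref{cor:size}. The lower bound is asymptotic in $\Delta$, and it applies to the model of Definition~\ref{def:rounds} rather than to arbitrary MPC algorithms. We have not parallelized the algorithm of~\cite{CWG22}. Finally, we have not run experiments, and our worst-case round bounds are large at practical parameter values. Since \PP{} is private for every number of rounds, that number can be tuned on public data.

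\begin{thebibliography}{DKK$^+$25}

\bibitem[BFS12]{BFS12} G.~Blelloch, J.~Fineman and J.~Shun. Greedy sequential maximal independent set and matching are parallel on average. \emph{SPAA}, 2012.

\bibitem[BJR07]{BJR07} B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures \& Algorithms}, 2007.

\bibitem[BJY24]{BJY24} A.~Belovs, S.~Jeffery and D.~Yolcu. Taming quantum time complexity. \emph{Quantum}, 2024.

\bibitem[BUV14]{BUV14} M.~Bun, J.~Ullman and S.~Vadhan. Fingerprinting codes and the price of approximate differential privacy. \emph{STOC}, 2014.

\bibitem[BW18]{BW18} B.~Balle and Y.-X.~Wang. Improving the Gaussian mechanism for differential privacy: Analytical calibration and optimal denoising. \emph{ICML}, 2018.

\bibitem[CCEZ25]{CCEZ25} J.~Y.~Chen, V.~Cohen-Addad, A.~Epasto and M.~Zadimoghaddam. Scalable private partition selection via adaptive weighting. arXiv:2502.08878, 2025.

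\bibitem[CWG22]{CWG22} R.~S.~Carvalho, K.~Wang and L.~Gondara. Incorporating item frequency for differentially private set union. \emph{AAAI}, 2022.

\bibitem[CWZ23]{CWZ23} T.~T.~Cai, Y.~Wang and L.~Zhang. Score attack: A lower bound technique for optimal differentially private learning. Preprint, 2023.

\bibitem[DJR26]{DJR26} T.~Dick, M.~Joseph and V.~Raman. Missing mass for differentially private domain discovery. arXiv:2603.14016, 2026.

\bibitem[DKK$^+$25]{DKKSSS25} T.~Dick, H.~Kaplan, A.~Kulesza, U.~Stemmer, Z.~Sun and A.~T.~Suresh. Private set union with multiple contributions. \emph{NeurIPS}, 2025.

\bibitem[DVGM22]{DVGM22} D.~Desfontaines, J.~Voss, B.~Gipson and C.~Mandayam. Differentially private partition selection. \emph{PoPETs}, 2022.

\bibitem[GGK$^+$20]{GGK20} S.~Gopi, P.~Gulhane, J.~Kulkarni, J.~H.~Shen, M.~Shokouhi and S.~Yekhanin. Differentially private set union. \emph{ICML}, 2020. arXiv:2002.09745.

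\bibitem[GSZ11]{GSZ11} M.~Goodrich, N.~Sitchinava and Q.~Zhang. Sorting, searching, and simulation in the MapReduce framework. \emph{ISAAC}, 2011.

\bibitem[HM26]{HM26} C.~Harrison and P.~Manurangsi. Optimal partition selection with R\'enyi differential privacy. arXiv:2603.09167, 2026.

\bibitem[KKMN09]{KKMN09} A.~Korolova, K.~Kenthapadi, N.~Mishra and A.~Ntoulas. Releasing search queries and clicks privately. \emph{WWW}, 2009.

\bibitem[KMNT20]{KMNT20} M.~Kapralov, S.~Mitrovi\'c, A.~Norouzi-Fard and J.~Tardos. Space efficient approximation to maximum matching size from uniform edge samples. \emph{SODA}, 2020.

\bibitem[KMW16]{KMW16} F.~Kuhn, T.~Moscibroda and R.~Wattenhofer. Local computation: Lower and upper bounds. \emph{Journal of the ACM}, 2016.

\bibitem[Kul26]{Kul26} J.~Kulkarni. Early discoveries of Algorithmist I: Promise of provable algorithm synthesis at scale. arXiv:2603.22363, 2026.

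\bibitem[SBE$^+$23]{SBESA23} A.~Shih, S.~Belkhale, S.~Ermon, D.~Sadigh and N.~Anari. Parallel sampling of diffusion models. \emph{NeurIPS}, 2023.

\bibitem[SDH23]{SDH23} M.~Swanberg, D.~Desfontaines and S.~Haney. DP-SIPS: A simpler, more scalable mechanism for differentially private partition selection. \emph{PoPETs}, 2023. arXiv:2301.01998.

\bibitem[Wil72]{Wil72} J.~C.~Willems. Dissipative dynamical systems, Part I: General theory. \emph{Archive for Rational Mechanics and Analysis}, 1972.

\end{thebibliography}

\end{document}
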